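# A SHORT PROOF OF EXEL'S FAITHFULNESS THEOREM FOR INTERACTION GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A,G,V)$ be an interaction group with $G$ amenable. Exel proved that a faithful invariant state gives a faithful representation of $A\rtimes_V G$ on $H\otimes\ell^2(G)$, where $H$ is the GNS space. We give a short, self-contained proof of this theorem and of the more general faithfulness criterion from which he deduced it. The argument consists of one computation in a corner of the Toeplitz algebra, followed by Fejér summation.

## 1. Introduction.

Interaction groups were introduced by Exel [4] in order to define crossed products by semigroups of unital endomorphisms. The crossed product $A\rtimes_V G$ is the quotient of a universal Toeplitz algebra by the ideal generated by certain elements called *redundancies*.

The definition was designed with one theorem in view, namely [4: 11.7]. Suppose that $G$ is amenable and that $A$ has a faithful invariant state, with GNS representation $\pi$. The maps $V_g$ then extend to operators $v_g$ on the GNS space, and the theorem asserts that
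$$A\rtimes_V G\ \cong\ C^*\big(\pi(a)\otimes 1,\ v_g\otimes\lambda_g\ :\ a\in A,\ g\in G\big).$$
It follows from a criterion for faithfulness [4: 10.9] in which no state appears. We prove both results in their original generality.

The difficulty is to show that the redundancies account for everything that a good representation kills in degree $1$. In [4] this is done by proving that the representation is isometric on bimodules $\overline{\rm span}\,As_\alpha A$, where $s_\alpha$ is a product of generators. That norm computation [4: 10.5] rests on the structure theory of interactions, on complete positivity and on a matrix factorization. It also invokes the regular representation, which is built from an inductive system of operators between Hilbert modules. The passage from degree $1$ to the whole algebra uses the theory of amenable Fell bundles [2].

None of this is needed. Being a redundancy is a one-sided condition, of the form $kbe=0$ for all $b\in A$, where $e$ is a projection. It can therefore be tested on the element $eb^*k^*kbe$. We show that this element equals $ae$ for a single $a$ in $A$. The hypothesis of Exel's criterion says exactly that the representation kills $ae$ only when $a=0$, so there is no norm to compute.

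The closest precedent is the argument of Exel and Vershik [5: 4.1] for a single endomorphism, where one compresses by powers of an isometry and lands in $A$. A general interaction group need not provide such isometries, and Lemma (4.1) is our substitute. The two identities in its proof are adapted from [4: 4.3 and 4.6]. We also keep from [4] the exhaustion of the degree $1$ algebra by subalgebras indexed by finite sets, and the elementary verifications on the GNS space. Fejér summation over amenable groups goes back to Zeller-Meier [7]; see also [1: 5.6]. Sehnem [6] has proved an analogous faithfulness theorem for product systems, whose algebras include a class of Exel's crossed products arising from reversible semigroups. For arbitrary interaction groups we know of no earlier proof besides the original one.

Sections (2) and (3) recall the definitions. The criterion is Theorem (4.4), and the main theorem is Theorem (5.2). These proofs assume no result from the papers just mentioned. They use only basic C\*-algebra theory, slice maps and Følner sets. An appendix shows that the same argument gives the faithfulness of Exel's regular representation. All groups are discrete and all C\*-tensor products are minimal.

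## 2. Partial representations.

We need a few standard identities [3], which we derive for completeness.

**2.1. Definition.** A map $s$ from a group $G$ to a unital algebra is a *partial representation* if
$$s_1=1,\qquad s_gs_hs_{h^{-1}}=s_{gh}s_{h^{-1}},\qquad s_{g^{-1}}s_gs_h=s_{g^{-1}}s_{gh},\qquad\forall\, g,h\in G.$$
If the algebra is a C\*-algebra and $s_g^*=s_{g^{-1}}$ for all $g$, we call $s$ a *\*-partial representation*.

Let $s$ be a \*-partial representation and put $e_g=s_gs_g^*$. Taking $h=g^{-1}$ in the second axiom gives $e_gs_g=s_g$, so $e_g$ is a projection. The last two axioms give
$$s_ge_h=s_{gh}s_{h^{-1}}=e_{gh}s_g,$$
and hence $e_ge_h=s_ge_{g^{-1}h}s_{g^{-1}}=e_he_g$. For a finite set $X\subseteq G$ we may therefore form the projection $e_X=\prod_{x\in X}e_x$, and
$$s_ge_X=e_{gX}s_g.\tag{2.2}$$

For a word $\alpha=(g_1,\dots,g_n)$ in $G$, put
$$s_\alpha=s_{g_1}\cdots s_{g_n},\qquad \mu(\alpha)=\{1,\ g_1,\ g_1g_2,\ \dots,\ g_1\cdots g_n\}.$$
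If $1\in X$, then (2.2) gives $s_ge_Xs_g^*=e_{\{1\}\cup gX}$. By induction on $n$,
$$s_\alpha s_\alpha^*=e_{\mu(\alpha)}.\tag{2.3}$$

From now on $X$ always denotes a finite subset of $G$ containing $1$.

## 3. Interaction groups and redundancies.

All the notions in this section come from [4].

**3.1. Definition.** An *interaction group* $(A,G,V)$ consists of a unital C\*-algebra $A$, a group $G$ and a partial representation $V$ of $G$ by positive unital linear maps on $A$, such that $V_g(ab)=V_g(a)V_g(b)$ whenever $a$ or $b$ lies in $V_{g^{-1}}(A)$.

We fix an interaction group for the rest of the paper.

**3.2. Definition.** A *covariant representation* $(\pi,v)$ in a unital C\*-algebra $B$ consists of a unital \*-homomorphism $\pi:A\to B$ and a \*-partial representation $v:G\to B$ satisfying
$$v_g\pi(a)v_{g^{-1}}=\pi(V_g(a))\,v_gv_{g^{-1}},\qquad\forall\, a\in A,\ g\in G.$$
The *Toeplitz algebra* $\mathcal T$ is the C\*-algebra generated by the universal covariant representation $(j,s)$.

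Thus every $(\pi,v)$ has an *integrated form* $\rho:\mathcal T\to B$, the \*-homomorphism with $\rho(j(a))=\pi(a)$ and $\rho(s_g)=v_g$. In formulas inside $\mathcal T$ we abbreviate $j(a)$ to $a$, without assuming that $j$ is injective. The symbols $e_g$ and $e_X$ will refer to the universal $s$.

A *monomial of degree $g$* is a product $a_0s_{g_1}a_1\cdots s_{g_n}a_n$, where $n\geq0$, $a_i\in A$ and $g_1\cdots g_n=g$. Let $\mathcal T_g$ be the closed span of these. Monomials span a dense subspace of $\mathcal T$, and $\mathcal T_g^*\mathcal T_g\subseteq\mathcal T_1$.

Setting $x_i=g_1\cdots g_i$, we may write a monomial of degree $1$ as
$$a_0\,s_{x_0^{-1}x_1}\,a_1\,s_{x_1^{-1}x_2}\cdots s_{x_{n-1}^{-1}x_n}\,a_n,\qquad x_0=x_n=1.\tag{3.3}$$
Call it a *loop in $X$* if every $x_i$ lies in $X$, and let $\mathcal K_X$ be the closed span of the loops in $X$. Products and adjoints correspond to concatenating and reversing loops, so $\mathcal K_X$ is a C\*-algebra. It contains $j(A)$ and $e_X$. The algebras $\mathcal K_X$ increase with $X$, and their union is dense in $\mathcal T_1$.

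**3.4. Definition.** An *$X$-redundancy* is an element $k\in\mathcal K_X$ such that $kbe_X=0$ for all $b\in A$. Let $J$ be the closed two-sided ideal generated by the $X$-redundancies, for all $X$. The *crossed product* is $A\rtimes_VG=\mathcal T/J$.

In [4: 6.1] redundancies are indexed by words $\alpha$, so let us check that they are the same elements. Two conditions are imposed there. The first is that $k$ lie in the closed span of the monomials of degree $1$ for which $\mu(g_n^{-1},\dots,g_1^{-1})\subseteq\mu(\alpha)$. The set on the left is $\{x_n,\dots,x_0\}$, so this span is $\mathcal K_{\mu(\alpha)}$. The second is that $kbs_\alpha=0$ for all $b$, which by (2.3) is equivalent to $kbe_{\mu(\alpha)}=0$. Finally, every $X=\{1,y_1,\dots,y_m\}$ equals $\mu(\alpha)$ for $\alpha=(y_1,y_1^{-1}y_2,\dots,y_{m-1}^{-1}y_m)$.

**3.5. Definition.** A covariant representation $(\pi,v)$, with integrated form $\rho$, is

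(i) *strongly covariant* if $\rho$ vanishes on all redundancies;

(ii) *non-degenerate* if $\pi(a)\rho(e_X)=0$ implies $a=0$, for every $X$ and every $a\in A$.

By (2.3), condition (ii) says that $a\mapsto\pi(a)v_\alpha$ is injective for every word $\alpha$. It thus combines the faithfulness of $\pi$ with the non-degeneracy of [4: 10.1], both of which are assumed in [4: 10.9].

## 4. Faithful representations.

Everything rests on the following lemma. Note that its conclusion involves no closure.

**4.1. Lemma.** *Every element of $e_X\mathcal K_Xe_X$ has the form $ae_X$ for some $a\in A$.*

*Proof.* We first show that
$$\mathcal K_Xe_X\subseteq\overline{Ae_X}.\tag{$\dagger$}$$
For $x\in X$ put $w_x=s_{x^{-1}}e_X$, so that $w_1=e_X$. Let $x,y\in X$ and $g=x^{-1}y$. By (2.2) we have $w_y=e_{y^{-1}X}s_{y^{-1}}$. As $g^{-1}\in y^{-1}X$, it follows that $s_{g^{-1}}s_gw_y=w_y$. Since $e_X=e_ye_X$, we also have
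$$s_gw_y=(s_gs_{y^{-1}}s_y)s_{y^{-1}}e_X=s_{x^{-1}}s_ys_{y^{-1}}e_X=w_x.$$
Covariance now gives, for $a\in A$,
$$s_g\,a\,w_y=(s_gas_{g^{-1}})s_gw_y=V_g(a)\,e_gs_gw_y=V_g(a)\,w_x.$$
Thus $s_{x^{-1}y}Aw_y\subseteq Aw_x$. Applying this to the factors of a loop (3.3) from right to left, we see that the loop multiplies $w_1$ into $Aw_1$. This proves $(\dagger)$.

Next let $N=\{a\in A: ae_X=e_Xa\}$, a C\*-subalgebra of $A$. The map $a\mapsto ae_X$ is a \*-homomorphism on $N$, so its range $Ne_X$ is closed. In view of $(\dagger)$, it suffices to show that $e_XAe_X\subseteq Ne_X$.

Put $E_g=V_gV_{g^{-1}}$. Two applications of covariance give
$$e_gae_g=s_gV_{g^{-1}}(a)s_{g^{-1}}=E_g(a)e_g.$$
Hence $e_gae_X=E_g(a)e_X$ for $g\in X$. Using this once for each element of $X$, we obtain $e_Xae_X=a'e_X$, where $a'$ is the image of $a$ under a composition of maps $E_g$. If $a$ is self-adjoint, then so is $a'$, and taking adjoints gives $a'e_X=e_Xa'$. So $a'\in N$. The general case follows by linearity. $\square$

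**4.2. Proposition.** *If $\rho$ is the integrated form of a non-degenerate covariant representation $(\pi,v)$, then $\mathcal T_1\cap\ker\rho\subseteq J$.*

*Proof.* Let $k\in\mathcal K_X\cap\ker\rho$ and $b\in A$. By (4.1) there is $a\in A$ with
$$(kbe_X)^*(kbe_X)=ae_X.$$
Applying $\rho$ gives $\pi(a)\rho(e_X)=0$, so $a=0$ and $kbe_X=0$. Thus $k$ is an $X$-redundancy.

It follows that, on the C\*-algebra $\mathcal K_X$, the quotient map $q:\mathcal T\to\mathcal T/J$ factors through $\rho$. Therefore $\|q(k)\|\le\|\rho(k)\|$ for all $k\in\mathcal K_X$ and all $X$. By density the inequality holds on $\mathcal T_1$. $\square$

To pass from $\mathcal T_1$ to $\mathcal T$ we use Fourier series. Let $\lambda$ be the left regular representation of $G$, and let $\{\varepsilon_g\}$ be the standard basis of $\ell^2(G)$. The pair $(j\otimes1,s\otimes\lambda)$ is covariant. Its integrated form
$$\delta:\mathcal T\to\mathcal T\otimes C^*_r(G)$$
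sends a monomial $m$ of degree $h$ to $m\otimes\lambda_h$.

For unit vectors $\eta,\zeta\in\ell^2(G)$ and any C\*-algebra $D$, denote by $S_{\eta,\zeta}:D\otimes C_r^*(G)\to D$ the contractive slice map $d\otimes z\mapsto\langle z\eta,\zeta\rangle d$. Define the *Fourier coefficients* of $t\in\mathcal T$ by
$$t_g=S_{\varepsilon_1,\varepsilon_g}(\delta(t)).$$
The map $t\mapsto t_g$ fixes the monomials of degree $g$ and kills those of every other degree. By continuity, $t_g\in\mathcal T_g$ for all $t$.

**4.3. Proposition.** *Let $G$ be amenable and let $\rho$ be as in (4.2). If $t\in\mathcal T$ and $\rho(t_g)=0$ for all $g$, then $t\in J$.*

*Proof.* By (4.2) we have $t_g^*t_g\in J$, and so $t_g\in J$. Given a nonempty finite set $F\subseteq G$, put $\eta=|F|^{-1/2}\sum_{g\in F}\varepsilon_g$ and $\Phi_F=S_{\eta,\eta}\circ\delta$. Then
$$\Phi_F(z)=\sum_{g\in FF^{-1}}\frac{|gF\cap F|}{|F|}\,z_g,\qquad\forall\, z\in\mathcal T,$$
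because both sides are bounded linear maps and they agree on monomials. In particular $\Phi_F(t)\in J$.

As $F$ runs through a Følner net, $|gF\cap F|/|F|\to1$ for each $g$. So $\Phi_F(z)\to z$ for every monomial $z$. Since the $\Phi_F$ are contractions, the same holds for every $z\in\mathcal T$. Hence $t=\lim\Phi_F(t)\in J$. $\square$

We can now prove the criterion [4: 10.9]. It is stated there with $C^*(G)$, which coincides with $C_r^*(G)$ for amenable $G$.

**4.4. Theorem.** *Let $G$ be amenable and let $(\pi,v)$ be a non-degenerate, strongly covariant representation in $B$. Then*
$$a\mapsto\pi(a)\otimes1,\qquad s_g\mapsto v_g\otimes\lambda_g$$
*induces an injective \*-homomorphism $A\rtimes_VG\to B\otimes C^*_r(G)$.*

*Proof.* Let $\rho$ be the integrated form of $(\pi,v)$. We must show that $\rho'=(\rho\otimes{\rm id})\circ\delta$ has kernel $J$. A redundancy $k$ lies in $\mathcal T_1$, so $\rho'(k)=\rho(k)\otimes1=0$. Thus $J\subseteq\ker\rho'$. Conversely, if $\rho'(t)=0$, then
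$$\rho(t_g)=S_{\varepsilon_1,\varepsilon_g}(\rho'(t))=0,\qquad\forall\, g\in G,$$
and $t\in J$ by (4.3). $\square$

## 5. Invariant states.

Let $\varphi$ be a faithful state on $A$ which is *invariant*, meaning that $\varphi\circ V_g=\varphi$ for all $g$. Its GNS space $H$ is the completion of $A$ for the inner product $\langle a,b\rangle=\varphi(b^*a)$, and the GNS representation $\pi$ is given by left multiplication. Since $\varphi$ is faithful, we may regard $A$ as a dense subspace of $H$. We write $\xi$ for the vector $1$.

**5.1. Proposition.** *Each $V_g$ extends to a bounded operator $v_g$ on $H$, and $(\pi,v)$ is a non-degenerate, strongly covariant representation.*

*Proof.* Write $U=V_g$ and $W=V_{g^{-1}}$, so that $UWU=U$. For $a,b\in A$, invariance and (3.1) give
$$\varphi\big(b^*\,U(a)\big)=\varphi\big(W(b^*)\,WU(a)\big)=\varphi\big(UW(b^*)\,U(a)\big)=\varphi\big(W(b^*)\,a\big).$$
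In the first two steps we applied $W$, and then $U$, to the argument of $\varphi$. In the last we used $U(W(b^*)a)=UW(b^*)\,U(a)$.

Thus $\langle Ua,b\rangle=\langle a,Wb\rangle$. It follows that $WU$ is a symmetric idempotent on the inner product space $A$, and hence a contraction. Therefore
$$\langle Ua,Ua\rangle=\langle a,WUa\rangle\le\langle a,a\rangle .$$
So $v_g$ exists and $v_g^*=v_{g^{-1}}$. The identities (2.1) pass from $V$ to $v$ by density. Covariance holds because
$$V_g\big(aV_{g^{-1}}(b)\big)=V_g(a)\,V_gV_{g^{-1}}(b),\qquad\forall\, a,b\in A.$$

Let $\rho$ be the integrated form. Every $v_g$ fixes $\xi$, hence so does $\rho(e_X)$, and
$$\rho(be_X)\,\xi=b,\qquad\forall\, b\in A.\tag{$\ddagger$}$$
Non-degeneracy is immediate from $(\ddagger)$. If $k$ is an $X$-redundancy, then $(\ddagger)$ gives $\rho(k)b=\rho(kbe_X)\xi=0$ for all $b\in A$. So $\rho(k)=0$. $\square$

This brings us to the main theorem [4: 11.7].

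**5.2. Theorem.** *Let $(A,G,V)$ be an interaction group with $G$ amenable, let $\varphi$ be a faithful invariant state, and let $(\pi,v)$ be as in (5.1). Then $a\mapsto\pi(a)\otimes1$, $s_g\mapsto v_g\otimes\lambda_g$ induces an isomorphism from $A\rtimes_VG$ onto the C\*-algebra of operators on $H\otimes\ell^2(G)$ generated by*
$$\{\pi(a)\otimes1:a\in A\}\cup\{v_g\otimes\lambda_g:g\in G\}.$$

*Proof.* By (5.1) and (4.4) this is an injective \*-homomorphism into $\mathcal B(H)\otimes C_r^*(G)\subseteq\mathcal B(H\otimes\ell^2(G))$. Its range is the C\*-algebra generated by the images of the generators. $\square$

## 6. Appendix.

Theorem [4: 10.10] concerns one particular representation, constructed in sections (8) and (9) of [4] under the assumption that every $E_g=V_gV_{g^{-1}}$ is faithful. Since the statement refers to that construction, we take the construction as given here and reprove only the faithfulness. Nothing above depends on this appendix.

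The construction runs as follows. Let $E_X=\prod_{x\in X}E_x$, and let $H_X\supseteq A$ be the Hilbert module completion of $A$ for the inner product $E_X(a^*b)$. There is a Fell bundle $\mathcal B=\{B_g\}$ in which $B_g$ is an isometric inductive limit, over the sets $X\supseteq\{1,g^{-1}\}$, of spaces of operators $H_X\to H_{gX}$. The product is composition, and $B_1$ contains the algebra $\mathcal L(H_X)$ of adjointable operators for each $X$. The *regular representation* $\sigma:\mathcal T\to C^*(\mathcal B)$ sends $a$ to left multiplication by $a$, and $s_g$ to the element of $B_g$ extending $V_g$.

**6.1. Corollary.** *If $G$ is amenable, then $\ker\sigma=J$. So the regular representation of $A\rtimes_VG$ is faithful.*

*Proof.* For $x,y\in X$, the element $\sigma(s_{x^{-1}y})$ is represented by an operator $H_{y^{-1}X}\to H_{x^{-1}X}$ sending $1$ to $1$. Composing along loops, we see that $\sigma(\mathcal K_X)\subseteq\mathcal L(H_X)$ and that $\sigma(be_X)1=b$ in $H_X$. This is $(\ddagger)$ again. As at the end of the proof of (5.1), it shows that $\sigma$ is non-degenerate and vanishes on $J$.

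The contractive coefficient map $C^*(\mathcal B)\to B_g$ sends $\sigma(t)$ to $\sigma(t_g)$, as one checks on monomials. So $\sigma(t)=0$ implies $\sigma(t_g)=0$ for all $g$, and $t\in J$ by (4.3). $\square$

## References

[1] E. Bédos and R. Conti, "Fourier series and twisted C\*-crossed products", *J. Fourier Anal. Appl.* **21** (2015), 32–75; arXiv:1303.7381.

[2] R. Exel, "Amenability for Fell bundles", *J. Reine Angew. Math.* **492** (1997), 41–73.

[3] R. Exel, "Partial actions of groups and actions of inverse semigroups", *Proc. Amer. Math. Soc.* **126** (1998), 3481–3494.

[4] R. Exel, "A new look at the crossed-product of a C\*-algebra by a semigroup of endomorphisms", *Ergodic Theory Dynam. Systems* **28** (2008), 749–789; arXiv:math/0511061.

[5] R. Exel and A. Vershik, "C\*-algebras of irreversible dynamical systems", *Canad. J. Math.* **58** (2006), 39–63; arXiv:math/0203185.

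[6] C. F. Sehnem, "On C\*-algebras associated to product systems", *J. Funct. Anal.* **277** (2019), 558–593; arXiv:1804.10546.

[7] G. Zeller-Meier, "Produits croisés d'une C\*-algèbre par un groupe d'automorphismes", *J. Math. Pures Appl.* **47** (1968), 101–239.

Statement numbers in [1], [4] and [5] refer to the arXiv versions.
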